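\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Sums and nonlinear images of smooth fractal sets]{On arithmetic sums and nonlinear images of smooth fractal sets in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

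\begin{abstract}
Let $E\subset\R^d$ be the attractor of a $C^\infty$ iterated function system. No conformality, domination, irreducibility or separation is assumed. We prove that some $n$-fold arithmetic sum of $E$ has non-empty interior if and only if every projection of $E$ to a line has positive upper box dimension. For real analytic systems, this happens if and only if $E$ does not lie in finitely many parallel hyperplanes. This settles, for smooth systems, the problem of Feng and Wu on nonlinear non-conformal attractors. Both results follow from a nonlinear theorem: a smooth map to $\R^m$ which is a submersion along $E$ in sufficiently many disjoint groups of variables sends $E^n$ to a set with non-empty interior, and the number of groups depends only on $E$ and $m$. The results fail in every finite class of differentiability.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

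For $E\subset\R^d$ and $n\geq1$, write
$$\oplus_nE=\{x_1+\cdots+x_n:\ x_1,\ldots,x_n\in E\}.$$
Following Feng and Wu \cite{FW}, we call a compact set $E$ \emph{arithmetically thick} if $\oplus_nE$ has non-empty interior for some $n$. The purpose of this paper is to determine which attractors of smooth iterated function systems (IFSs) have this property, and to treat nonlinear operations along with addition.

On the line the subject is classical. Newhouse's gap lemma \cite{Ne} and its versions for several summands \cite{As,CHM} show that dynamically defined Cantor sets are arithmetically thick. Nonlinear versions of the gap lemma are given in \cite{Ji,MT}, and Moreira and Yoccoz \cite{MY} treated generic sums of two regular Cantor sets. In higher dimensions, arithmetic thickness was proved for homogeneous rotation-free self-similar sets \cite{NP} and for continua \cite{BJJ}, when these do not lie in a hyperplane. Feng and Wu \cite{FW} proved it for uniformly non-flat sets. They went on to treat self-similar sets, self-conformal sets, planar self-affine sets, and self-affine sets whose linear parts either commute or are irreducible and proximal. Kominers \cite{Ko} improved their bound on the number of summands in fixed dimension. Arithmetic thickness also follows from power Fourier decay, which is known for certain self-affine measures \cite{LS}, certain nonlinear systems \cite{BKS} and nonlinear analytic images of self-similar measures \cite{BY}. That route is closed in general, since even the middle-third Cantor set carries no probability measure whose Fourier transform tends to zero.

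Feng and Wu ended their paper with two problems. The first concerns general self-affine sets. The second asks for a theory for nonlinear non-conformal IFSs, whose small pieces are both very eccentric and curved. Our first two theorems solve the second problem for $C^\infty$ and for real analytic systems. The definitions are in Section \ref{S2}; the maps are only required to be contractions with invertible derivatives. Throughout, \emph{smooth} means $C^\infty$. For $x\in E$ put
$$T_xE=\bigcap\{\ker df(x):\ f\in C^\infty(\R^d),\ f|_E=0\}.$$
If an attractor $E$ lies in no smooth hypersurface, then $T_xE=\R^d$ for all $x\in E$ (Lemma \ref{lem-M}).

\begin{thm}\label{thm-smooth}
Let $E\subset\R^d$ be the attractor of a smooth IFS. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is arithmetically thick.
\item[(ii)] $E$ generates $\R^d$ as an additive group.
\item[(iii)] $f(E)$ has positive upper box dimension for every non-zero linear $f:\R^d\to\R$.
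\item[(iv)] The spaces $T_xE$, $x\in E$, span $\R^d$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm-analytic}
The attractor of a real analytic IFS in $\R^d$ is arithmetically thick if and only if it is not contained in a finite union of parallel hyperplanes.
\end{thm}

For affine maps this condition just says that $E$ lies in no hyperplane, so the first problem of \cite{FW} is a special case. For nonlinear maps one hyperplane is not enough, even if the maps are conformal; see Example \ref{ex-conformal}.

Both theorems come from the following result, which is the main theorem of the paper. Here $D_j\Psi$ is the partial derivative of $\Psi$ in its $j$-th vector variable.

\begin{thm}\label{thm-main}
Let $E\subset\R^d$ be the attractor of a smooth IFS and let $m\geq1$. There is an integer $N=N(E,m)$ with the following property. Let $x=(x_1,\ldots,x_n)\in E^n$ and let $\Psi:O\to\R^m$ be a smooth map on an open neighbourhood $O$ of $x$ in $(\R^d)^n$. Suppose that there are $N$ pairwise disjoint sets $S\subset\{1,\ldots,n\}$ such that
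\begin{equation}\label{e-onto}
\sum_{j\in S}D_j\Psi(x)(T_{x_j}E)=\R^m.
\end{equation}
Then $\Psi(O\cap E^n)$ has non-empty interior.
\end{thm}

No lower bound on the dimension or thickness of $E$ is needed, and $N$ does not depend on $\Psi$. As an illustration, addition may be replaced by any Lie group law. (For simple groups, product sets of general Borel sets were studied by de Saxc\'e \cite{dS} by quite different methods.)

\begin{cor}\label{cor-Lie}
Let $E\subset\R^d$ be the attractor of a smooth IFS, not contained in a smooth hypersurface. Let $F$ be a real analytic map from a connected open set $O\supset E$ to a Lie group. Then some product set $F(E)\cdots F(E)$ has non-empty interior if and only if some product set $F(O)\cdots F(O)$ does.
\end{cor}

The regularity assumptions cannot be lowered. Theorem \ref{thm-analytic} fails for smooth systems. For every finite $r$, Theorem \ref{thm-smooth} fails for $C^r$ systems and Theorem \ref{thm-main} fails for $C^r$ maps $\Psi$; see Example \ref{ex-graph}.

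The proof of Theorem \ref{thm-main} has two parts. The first is a covering argument. As in \cite{FW} it passes from one generation of pieces to the next, and as in \cite{Ko} it uses the Shapley--Folkman lemma. The new point is that the $n$ variables can be refined at different but comparable speeds, in such a way that no variable ever dominates the others in any direction. The quantities we keep fixed are the leverage scores familiar from Forster's theorem \cite{Fo}. The second part constructs coordinates on small pieces of a subsystem, in which the level sets of $\Psi$ become affine up to exponentially small errors. The subsystem is obtained by inserting a high power of one map, a device from the theory of linear semigroups \cite{AMS} which is also used in \cite{FW}. We apply it to the action on differential forms. The coordinates play a role similar to the limit geometries of \cite{MY} and the non-stationary normal forms of \cite{GK}, but neither theory is used.

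The paper is organized as follows. Section \ref{S2} contains definitions and a reduction to a local setting, and Section \ref{S3} collects four lemmas. The covering argument is in Section \ref{S4}. In Section \ref{S5} we prove Theorem \ref{thm-main}, and in Section \ref{S6} we deduce the other results. Examples are given in Section \ref{S7}, and remarks and questions in Section \ref{S8}.

\section{Preliminaries on iterated function systems}\label{S2}

A \emph{smooth} (resp.\ \emph{real analytic}) \emph{IFS} on an open set $U\subset\R^d$ is a finite family of smooth (resp.\ real analytic) maps $\phi_i:U\to U$ with Lipschitz constants less than $1$ and everywhere invertible derivatives. Its \emph{attractor}, which we assume to exist, is the non-empty compact set $E\subset U$ with $E=\bigcup_i\phi_i(E)$. For a word $I=i_1\ldots i_k$ we write $|I|=k$ and $\phi_I=\phi_{i_1}\circ\cdots\circ\phi_{i_k}$. The empty word is allowed. Submanifolds are embedded and of pure dimension, but need not be closed or connected. The closed ball with centre $x$ and radius $r$ is denoted by $B(x,r)$.

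We call a subset $X$ of a manifold \emph{non-degenerate} if, whenever a smooth function $f$ on an open set $O$ vanishes on $X\cap O$, so does $df$. By induction, $f$ then vanishes to infinite order on $X\cap O$. By the implicit function theorem, $X$ is non-degenerate exactly when no non-empty relatively open subset of $X$ lies in a smooth hypersurface. Products of non-degenerate sets are non-degenerate, as one sees by taking one variable at a time.

Let $E$ be the attractor of a smooth IFS, and let $M$ be a smooth submanifold of $\R^d$ of least dimension containing $E$.

\begin{lem}\label{lem-M}
Each $\phi_I(E)$ is non-degenerate in $M$. For $x\in E$ we have $T_xE=T_xM$ and $D\phi_I(x)(T_xM)=T_{\phi_I(x)}M$.
\end{lem}

\begin{proof}
A non-empty relatively open subset of $\phi_I(E)$ contains some $\phi_{IJ}(E)$. If it lay in a submanifold $M'$ with $\dim M'<\dim M$, then $E$ would lie in the submanifold $\phi_{IJ}^{-1}(M')$, which is impossible. This proves the first statement, and $T_xE=T_xM$ follows. If a smooth $f$ vanishes on $E$, so does $f\circ\phi_I$. Hence $D\phi_I(x)$ maps $T_xM$ into, and therefore onto, $T_{\phi_I(x)}M$.
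\end{proof}

\begin{de}
A \emph{local system} $(V,X,\cH,g)$ in a Euclidean space of positive dimension consists of
\begin{itemize}
\item a compact convex set $V$ and a non-degenerate compact set $X$ in its interior, with $0\in X$;
\item a semigroup $\cH$ of smooth maps $V\to V$ with invertible derivatives, containing the identity, such that $h(X)\subset X$ for $h\in\cH$ and $\{h(0):h\in\cH\}$ is dense in $X$;
\item a map $g\in\cH$ with $g(0)=0$ and $\sup_V\|Dg\|<1$.
\end{itemize}
\end{de}

Every open set which meets $X$ contains $h(V)$ for some $h\in\cH$, since we may compose on the right with a power of $g$. Cartesian powers of a local system are local systems.

\begin{lem}\label{lem-local}
Suppose that $\dim M\geq1$, and let $p\in E$ be the fixed point of $\phi_1$. There are a local system $(V,X,\cH,g)$ and a parametrization $\iota:V\to M$ of a neighbourhood of $p$, such that $\iota(0)=p$ and $\iota(X)=\phi_1^k(E)$ for some $k$.
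\end{lem}

\begin{proof}
Let $\pi(x)$ be the orthogonal projection of $x-p$ to $T_pM$, let $\iota$ be the local inverse of $\pi|_M$ at $p$, and put $g=\pi\phi_1\iota$. By Lemma \ref{lem-M}, $Dg(0)$ is an invertible contraction. Take for $V$ a small ball about $0$, choose $k$ with $\phi_1^k(E)\subset\iota(\operatorname{int}V)$, and put $X=\pi\phi_1^k(E)$. Let $\cH$ consist of all smooth maps $V\to V$ with invertible derivatives which send $X$ into $X$. For each $I$, the map $\pi\phi_1^k\phi_I\iota g^s$ belongs to $\cH$ when $s$ is large. The values of these maps at $0$ are dense in $X$.
\end{proof}

\section{Some lemmas}\label{S3}

\subsection{Leverages}
Let $a=(a_1|\cdots|a_n)$ be a matrix of rank $m$ made of $n$ blocks of size $m\times d$. Let $Q(a)=a^T(aa^T)^{-1}a$ be the orthogonal projection onto its row space. The \emph{leverage} of the $j$-th block is
$$\ell_j(a)=\tr\big((aa^T)^{-1}a_ja_j^T\big),$$
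the trace of the $j$-th diagonal block of $Q(a)$. Thus $\sum_j\ell_j(a)=m$. For a tuple $\mathbf M=(M_1,\ldots,M_n)$ of positive definite $d\times d$ matrices, put
$$\ell_j(a,\mathbf M)=\ell_j\big((a_1M_1^{1/2}|\cdots|a_nM_n^{1/2})\big).$$
This is a smooth function of $\mathbf M$ and of the row space of $a$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\begin{lem}\label{lem-balance}
Let $\nu>0$, $\kappa\geq1$, and let $R_1,\ldots,R_n$ be symmetric matrices with $\nu\,\Id\leq R_j\leq\kappa\nu\,\Id$. Put $K=\kappa^m$. There is $t\in[1,K]^n$ such that
$$\ell_j\big(a,(e^{-t_1R_1},\ldots,e^{-t_nR_n})\big)=\ell_j(a)\qquad\text{for all }j.$$
\end{lem}

\begin{proof}
We may assume that no $a_j$ is zero. Denote the left-hand side by $f_j(t)$. We first show that at each $t\in\R^n$, the derivative of $f=(f_1,\ldots,f_n)$ vanishes in some direction $s\in[1,K]^n$. Put
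$$A_j=a_je^{-t_jR_j}a_j^T,\qquad C_j=\nu^{-1}a_jR_je^{-t_jR_j}a_j^T,$$
so that $A_j\leq C_j\leq\kappa A_j$. After multiplying $a$ on the left by an invertible matrix, we have $\sum_jA_j=\Id$ at the given $t$. The derivative of $f_j$ in the direction $s$ is then
\begin{equation}\label{e-der}
\nu\big(\tr(ZA_j)-s_j\tr C_j\big),\qquad\text{where } Z=\sum_is_iC_i.
\end{equation}

For $0<\epsilon<1$, the map
$$Z\mapsto(1-\epsilon)\sum_j\frac{\tr(ZA_j)}{\tr C_j}C_j+\frac{\epsilon}{m}\Id$$
preserves the set of positive semidefinite matrices of trace one, so it has a fixed point $Z$ there. Let $z_1\geq\cdots\geq z_m$ be the eigenvalues of $Z$, with orthonormal eigenvectors $v_1,\ldots,v_m$. Then $z_q=\sum_pz_pP_{pq}$, where
$$P_{pq}=(1-\epsilon)\sum_j\frac{\langle A_jv_p,v_p\rangle\langle C_jv_q,v_q\rangle}{\tr C_j}+\frac\epsilon m .$$
We have $P_{pq}>0$, $\sum_qP_{pq}=1$ and $P_{qp}\leq\kappa P_{pq}$. Hence for $1\leq k<m$,
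$$z_k\sum_{p\leq k<q}P_{pq}\leq\sum_{p\leq k<q}z_pP_{pq}=\sum_{p\leq k<q}z_qP_{qp}\leq\kappa z_{k+1}\sum_{p\leq k<q}P_{pq}.$$
So $z_1\leq\kappa^{m-1}z_m$. Letting $\epsilon\to0$ along a subsequence and rescaling, we obtain $Z$ with $\kappa\,\Id\leq Z\leq\kappa^m\Id$ and $Z=\sum_js_jC_j$, where $s_j=\tr(ZA_j)/\tr C_j$. Then $s_j\in[1,K]$ and \eqref{e-der} vanishes.

Now fix $\eta>0$. Consider the non-empty compact set of pairs $(\tau,t)$ with $0\leq\tau\leq1$, $t\in[\tau,K\tau]^n$ and $|f(t)-f(0)|\leq\eta\tau$. A pair with $\tau<1$ can be moved a little in the direction $(1,s)$ without leaving this set. So the set contains a pair with $\tau=1$. Let $\eta\to0$.
\end{proof}

\subsection{The action of a contraction on forms}\label{SS-forms}
Let $V\subset\R^d$ be a compact convex neighbourhood of $0$. Let $g:V\to V$ be a smooth map with invertible derivative, with $g(0)=0$ and $\|Dg\|\leq\lambda<1$. We shall use the following standard estimate. For any finite family of smooth $\lambda$-contractions $f_i:V\to V$,
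\begin{equation}\label{e-comp}
\|D^s(f_{i_1}\circ\cdots\circ f_{i_t})\|\leq C_s\lambda^t\qquad(s,t\geq1).
\end{equation}
Indeed, for $s\geq2$ the chain rule and induction on $s$ show that the supremum $b_t$ of the left-hand side satisfies $b_{t+1}\leq\lambda b_t+C\lambda^{2t}$.

Let $\Lambda$ be the exterior algebra of $(\R^d)^*$, including degree $0$. Write $\Lambda=\bigoplus_{w\in W}\Lambda_w$, where $\Lambda_w\neq0$ is the spectral subspace of $Dg(0)^*$ for the eigenvalues of modulus $e^{-w}$. Thus $W$ is a finite subset of $[0,\infty)$ and $\Lambda_0=\R$ is the part of degree $0$. The notation $\Lambda_{\geq w}$, $\Lambda_{\leq w}$ has the obvious meaning. Put $w_*=\max W$ and fix $r\geq2$ with $\lambda^r<e^{-w_*}$.

Let $\Omega$ be the Banach space of $C^r$ differential forms $V\to\Lambda$. The norm of a form is the largest supremum norm of a partial derivative of order at most $r$ of a coefficient. Let $G=g^*$ be the pull-back operator on $\Omega$. By the \emph{jet} of a form we mean its $(r-1)$-jet at $0$.

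\begin{lem}\label{lem-spec}
The spectrum of $G$ in $\{|z|>\lambda^r\}$ consists of finitely many eigenvalues of finite multiplicity. For $w\in W$, let $P_w$ be the spectral projection for $\{|z|\geq e^{-w}\}$ and let $\cE_w$ be its range.
\begin{itemize}
\item[(i)] $P_w\alpha$ depends only on the jet of $\alpha$, and a non-zero element of $\cE_w$ has non-zero jet. The value $(P_w\alpha)(0)$ is the component of $\alpha(0)$ in $\Lambda_{\leq w}$.
\item[(ii)] The elements of $\cE_w$ are smooth. If $g$ extends holomorphically to a $\lambda$-contraction of an open complex ball centred at $0$ and containing $V$, then the functions in $\cE_w$ are real analytic.
\item[(iii)] A closed subspace which is invariant under a positive power of $G$ is invariant under $P_w$.
\end{itemize}
\end{lem}

\begin{proof}
The forms with zero jet make up a closed invariant subspace of finite codimension. On it $\|G^t\|\leq C\lambda^{rt}$, by Taylor's formula and \eqref{e-comp}. So the spectral projections for $\{|z|>\lambda^r\}$ vanish on this subspace, and their ranges map isomorphically onto the corresponding spectral subspaces in the space of jets. Also, evaluation at $0$ intertwines $G$ with $Dg(0)^*$. This proves the first statement and (i).

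Increasing $r$ adds only eigenvalues of modulus at most $\lambda^r$ to the action on jets, and so does not change $\dim\cE_w$. As $\cE_w$ can only decrease, it stays the same, and hence consists of smooth forms. In the analytic case, Schwarz's lemma lets us repeat the argument in the space of bounded holomorphic functions on the complex ball, and the same dimension count applies.

Finally, $P_w$ is a contour integral of the resolvent of $G^k$ within the unbounded component of the resolvent set. There the resolvent preserves each closed $G^k$-invariant subspace, by the Neumann series and analytic continuation.
\end{proof}

Note that $\cE_0$ consists of the constant functions and that $P_w$ preserves degrees.

\begin{lem}\label{lem-test}
Let $Y\subset V$ satisfy $g^k(Y)\subset Y$ for some $k\geq1$. If a smooth function $f$ on $V$ vanishes on $Y$ and $df(0)\neq0$, then some non-zero function in $\cE_{w_*}$ vanishes on $Y$.
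\end{lem}

\begin{proof}
By Lemma \ref{lem-spec}(iii), $P_{w_*}f$ vanishes on $Y$. The map $f\mapsto df(0)$ intertwines $G$ with $Dg(0)^*$, so $d(P_{w_*}f)(0)=df(0)\neq0$.
\end{proof}

\subsection{Invariant subbundles}
Let $(V,X,\cH,g)$ be a local system in $\R^d$. Let $\mathcal V$ be either the bundle $V\times\Lambda$ or a tensor power of the bundle of $(r-1)$-jets of forms over $V$. Each $h\in\cH$ induces linear isomorphisms $\mathcal V_{h(x)}\to\mathcal V_x$, and hence a pull-back $h^*$ on smooth sections.

\begin{lem}\label{lem-bundle}
Let $Z$ be a linear subspace of $\mathcal V_0$. Let $\Gamma$ be the space of smooth sections $\sigma$ such that $(h^*\sigma)(0)\in Z$ for all $h\in\cH$, and put $\Gamma(x)=\{\sigma(x):\sigma\in\Gamma\}$.
\begin{itemize}
\item[(i)] $\dim\Gamma(x)$ is constant on $X$.
\item[(ii)] If $\sigma$ is a smooth section with $\sigma(0)\notin Z$, then the closure of
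$\{h(0):h\in\cH,\ (h^*\sigma)(0)\notin Z\}$
contains a neighbourhood of $0$ in $X$.
\end{itemize}
\end{lem}

\begin{proof}
Since $h^*\Gamma\subset\Gamma$, we have $\dim\Gamma(h(x))\leq\dim\Gamma(x)$. Let $x,y\in X$. In a neighbourhood of $y$ we have $\dim\Gamma(\cdot)\geq\dim\Gamma(y)$, and this neighbourhood contains some $h(V)$. So $\dim\Gamma(x)\geq\dim\Gamma(y)$. This proves (i), and shows that $h$ induces an isomorphism $\Gamma(h(x))\to\Gamma(x)$ for $x\in X$.

By (i), $\Gamma(x)$ varies continuously on $X$. In (ii) we have $\sigma(0)\notin\Gamma(0)$, so $\sigma(x)\notin\Gamma(x)$ for all $x\in X\cap O$, where $O$ is an open neighbourhood of $0$. Given an open set $O'\subset O$ which meets $X$, choose $h$ with $h(V)\subset O'$. Then $(h^*\sigma)(0)\notin\Gamma(0)$, and in particular $h^*\sigma\notin\Gamma$. So $((hh')^*\sigma)(0)\notin Z$ for some $h'\in\cH$, and $hh'(0)\in O'$.
\end{proof}

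\section{A covering argument}\label{S4}

Let $B$ be the closed unit ball of $\R^d$. Let $X\subset V\subset\R^d$ be compact sets, with $V$ a convex body.

\begin{de}
A \emph{tree of charts} for $X$ with parameters $(\nu,\kappa,c,\rho)$, where $\nu,\rho>0$, $\kappa\geq1$ and $c\in\R^d$, is a family of $C^1$ maps $\varphi_I:B\to V$, indexed by the words over $\{0,\ldots,d\}$, with $\varphi_I(0)\in X$ and $\varphi_{Ii}=\varphi_I\circ\tau_{I,i}$. Here the $\tau_{I,i}:B\to B(0,1/4)$ are $C^1$ maps such that
\begin{itemize}
\item[(T1)] the singular values of $D\tau_{I,i}$ lie in $[e^{-\kappa\nu/2},e^{-\nu/2}]$;
\item[(T2)] $\conv\{v_0,\ldots,v_d\}\supset B(c,\rho)$ whenever $v_i\in\tau_{I,i}(B)$ for $0\leq i\leq d$;
\item[(T3)] $\tau_{I,0}(0)=0$.
\end{itemize}
\end{de}

For a tuple of words $\bI=(I_1,\ldots,I_n)$, put $|\bI|_-=\min_j|I_j|$ and $|\bI|_+=\max_j|I_j|$.

\begin{prop}\label{prop-cover}
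Given $m$ and $(\nu,\kappa,c,\rho)$, there is $N$ such that the following holds for $n\geq N$. Let $(\varphi^1_I),\ldots,(\varphi^n_I)$ be trees of charts for $X$ with these parameters, let $\Psi:V^n\to\R^m$ be $C^1$, and put $\Psi_\bI=\Psi\circ(\varphi^1_{I_1}\times\cdots\times\varphi^n_{I_n})$. Suppose that all the partial derivatives $D_j\Psi_\bI$ are everywhere surjective. Suppose also that there are $C>0$ and $0<\theta<1$ such that
\begin{equation}\label{e-flat}
\|Q(D\Psi_\bI(u))-Q(D\Psi_\bI(0))\|\leq C\theta^{|\bI|_-}\qquad(u\in B^n)
\end{equation}
whenever, with $K=\kappa^m$,
\begin{equation}\label{e-cond}
|\bI|_+\leq2K|\bI|_-\quad\text{and}\quad\max_j\ell_j(D\Psi_\bI(0))\leq\frac1{2m^2}.
\end{equation}
Then $\Psi(X^n)$ has non-empty interior.
\end{prop}

\begin{proof}
Put $\eta=2me^{\kappa\nu(K+2)}/n$ and $\rho'=\rho e^{-\kappa\nu(K+1)/2}$. Choose $N$ so that $n\geq N$ implies $\eta\leq1/(2m^2)$ and $m\eta\leq\rho'/2$.

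A \emph{state} consists of a tuple $\bI$, numbers $T_j\in[K,K+1)$, and symmetric matrices $M_j$ with $e^{\nu T_j}\Id\leq M_j\leq e^{\kappa\nu T_j}\Id$. Its \emph{leverages} are the numbers $\ell_j(D\Psi_\bI(0),\mathbf M)$. One should think of $|I_j|-T_j$ as a real-valued depth in the $j$-th tree. If the leverages of a state are at most $2e^{\kappa\nu}m/n$, then the bounds on $M_j$ give
\begin{equation}\label{e-eta}
\ell_j(D\Psi_\bI(0))\leq\eta\qquad(1\leq j\leq n).
\end{equation}

\emph{Step 1: an initial state.} Let $\bI=(0^{k_1},\ldots,0^{k_n})$ and $a=D\Psi_\bI(0)$. By (T1) and (T3), the positive definite matrix $A_j(k_j)=a_ja_j^T$ depends only on $k_j$, and
$$e^{-\kappa\nu}A_j(k)\leq A_j(k+1)\leq e^{-\nu}A_j(k).$$
Consider the tuples $(k_j)$ such that for each $j$, either $k_j=0$ or $\ell_j(a)>m/n$. The zero tuple is one of them. In any such tuple some leverage is at most $m/n$, so some $k_j$ is zero and $aa^T$ is bounded below. This bounds all the $k_j$. Take such a tuple with $\sum_jk_j$ maximal. Increasing one $k_j$ by $1$ does not decrease the other leverages, and it divides $\ell_j$ by at most $e^{\kappa\nu}$. So maximality gives $\ell_j(a)\leq e^{\kappa\nu}m/n$ for all $j$. With $T_j=K$ and $M_j=e^{\nu K}\Id$ we get a state with these leverages.

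\emph{Step 2: moves.} Given a state, put $a=D\Psi_\bI(0)$. Apply Lemma \ref{lem-balance} to the blocks $a_jM_j^{1/2}$, with $R_j=T_j^{-1}\log M_j$. We obtain $t_j\in[1,K]$ such that the matrices $\widetilde M_j=M_j^{1-t_j/T_j}$ satisfy $\ell_j(a,\widetilde{\mathbf M})=\ell_j(a,\mathbf M)$. Let $s_j$ be the integer for which
$$T_j':=T_j-t_j+s_j\in[K,K+1).$$
Then $1\leq s_j\leq K+1$.

We are now free to choose letters $i_1,\ldots,i_n$. Put $I_j'=I_ji_j0^{s_j-1}$. Let $\tau_j$ be the corresponding composition of $s_j$ transition maps, so that $\varphi^j_{I_j'}=\varphi^j_{I_j}\circ\tau_j$, and put
$$M_j'=D\tau_j(0)^{-1}\,\widetilde M_j\,\big(D\tau_j(0)^{-1}\big)^T.$$
By (T1) this defines a new state. Its leverages are $\ell_j(\tilde a,\widetilde{\mathbf M})$, where $\tilde a=D\Psi_\bI(\tau_1(0),\ldots,\tau_n(0))$. So the leverages are unchanged if all the letters $i_j$ are $0$. For any choice of letters they change by $O(\theta^{|\bI|_-})$, provided that $\bI$ satisfies \eqref{e-cond}.

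A move increases each $|I_j|-T_j$ by an amount in $[1,K]$. After $k$ moves from the initial state we therefore have $k-O(1)\leq|I_j|\leq Kk+O(1)$, and the first condition in \eqref{e-cond} holds for large $k$. We begin with $k_0$ moves in which all letters are $0$, where $k_0$ is large. Since $\sum_{k\geq k_0}\theta^k$ is small, induction shows that all later states have leverages at most $2e^{\kappa\nu}m/n$, whatever letters are chosen. They all satisfy \eqref{e-eta}, \eqref{e-cond} and \eqref{e-flat}. We also take $k_0$ so large that for all these states the right-hand side of \eqref{e-flat} is at most $\rho'/(2\sqrt n)$.

\emph{Step 3: the choice of letters.} Consider a state reached after at least $k_0$ moves, and let $y=\Psi_\bI(u)$ with $u\in B(c,\rho)^n$. We claim that the letters can be chosen so that $y\in\Psi_{\bI'}(B(c,\rho)^n)$.

Let $a$ now be a matrix with orthonormal rows and the same row space as $D\Psi_\bI(0)$. By \eqref{e-eta}, $\|a_j\|^2\leq\eta$. Let $v_{j,i}$ be the point $\tau_j(c)$ obtained when $i_j=i$. By (T2), $u_j\in\conv\{v_{j,0},\ldots,v_{j,d}\}$. The Shapley--Folkman lemma \cite{St} states that a point of $\conv(A_1)+\cdots+\conv(A_n)$, where $A_j\subset\R^m$, can be written as $\sum_jp_j$ with $p_j\in\conv(A_j)$ for all $j$ and $p_j\in A_j$ for all but at most $m$ indices. Apply it to $au$ and the sets $A_j=\{a_jv_{j,i}:0\leq i\leq d\}$. We get letters $i_j$ such that $v=(v_{j,i_j})_j$ satisfies $|a(u-v)|\leq m\sqrt\eta$. Put
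$$u^*=v+a^Ta(u-v).$$
Then $a(u^*-u)=0$ and $|u_j^*-v_j|\leq m\eta\leq\rho'/2$. Since $\rho\leq1/4$, both $u$ and $u^*$ lie in $B(0,3/8)^n$. In particular $|u^*-u|\leq\sqrt n$.

Take a solution of
$$\dot z=\big(\Id-Q(D\Psi_\bI(z))\big)(u^*-u),\qquad z(0)=u.$$
It stays in $\Psi_\bI^{-1}(y)$, and by \eqref{e-flat} its velocity is within $\rho'/2$ of $u^*-u$. So it continues inside $B^n$ up to time $1$, and $|z_j(1)-v_j|\leq\rho'$. The singular values of $D\tau_j$ are at least $\rho'/\rho$. Lifting segments from $v_j=\tau_j(c)$, we see that $\tau_j(B(c,\rho))\supset B(v_j,\rho')$. This proves the claim.

Let $\bI$ be the tuple reached after the first $k_0$ moves, and let $y\in\Psi_\bI(B(c,\rho)^n)$. By the claim, $y\in\Psi_\bJ(B^n)$ for tuples $\bJ$ with $|\bJ|_-$ arbitrarily large. The sets $\varphi^j_J(B)$ meet $X$ and their diameters tend to zero, so $y\in\Psi(X^n)$. Finally, $\Psi_\bI(B(c,\rho)^n)$ has non-empty interior because $\Psi_\bI$ is a submersion.
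\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{S5}

The theorem will follow from its local version.

\begin{prop}\label{prop-local}
Let $(V,X,\cH,g)$ be a local system in $\R^d$ and let $m\geq1$. There is $N$ such that $\Psi(X^n)$ has non-empty interior whenever $n\geq N$ and $\Psi:V^n\to\R^m$ is a smooth map whose partial derivatives $D_1\Psi,\ldots,D_n\Psi$ are everywhere surjective.
\end{prop}

We have to produce trees of charts which satisfy \eqref{e-flat}. The tangent spaces to the level sets of $\Psi$ are determined by the form $d\Psi_1\wedge\cdots\wedge d\Psi_m$. We show that on small pieces of a suitable subsystem, this form is exponentially close to a tensor product of finite-dimensional spaces of forms in the separate variables. Since it is closed and decomposable, it must then be nearly constant in suitable coordinates.

We use the notation of Section \ref{SS-forms}. Fix $b\geq1$ such that the singular values of $Dg$ lie in $[\lambda^b,\lambda]$. Fix $\gamma>0$ such that $G$ has no spectrum in $\{e^{-w-3\gamma}\leq|z|<e^{-w}\}$ for any $w\in W$. Put
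\begin{equation}\label{e-const}
\kappa=9b,\qquad K=\kappa^m,\qquad\epsilon=\frac{\gamma}{12mK}.
\end{equation}

\subsection{A dominated subsystem}
For $h\in\cH$ put
$$\Delta(h)=\prod_{w\in W}\det\big(P_wh^*|_{\cE_w}\big).$$
Choose a basis of each $\cE_w$, and let $\sigma$ be the tensor product of the jet sections of all the basis elements. By Lemma \ref{lem-spec}, $\sigma$ is smooth and $\Delta(h)$ is a linear function of $(h^*\sigma)(0)$. Also $\Delta(\mathrm{id})=1$. By Lemma \ref{lem-bundle}(ii), the points $h(0)$ with $\Delta(h)\neq0$ are dense in a neighbourhood of $0$ in $X$. A non-zero function in $\cE_{w_*}$ has non-zero jet, so it cannot vanish on this neighbourhood. Hence there are $h_0=\mathrm{id},h_1,\ldots,h_q\in\cH$, with $\Delta(h_i)\neq0$, such that no non-zero function in $\cE_{w_*}$ vanishes at all the points $h_i(0)$.

For a large integer $k$, put
$$\psi_i=h_i\circ g^k\quad(0\leq i\leq q),\qquad L_I=\psi_I^*.$$
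Thus $L_i=G^kh_i^*$ and $L_{Ii}=L_iL_I$. We take $k\geq2$ so large that the singular values of each $D\psi_i$ lie in $[\lambda^{2bk},\lambda^{k/2}]$. By \eqref{e-comp}, $\sup_I\|L_I\|<\infty$.

The attractor $Y\subset X$ of $\{\psi_i\}$ contains the points $h_i(0)$, and it is non-degenerate. Otherwise there is a locally defined smooth function $f$ which vanishes on $Y$ and has $df\neq0$ at some point $\psi_I(0)$. Lemma \ref{lem-test}, applied to $f\circ\psi_I\circ\psi_0^s$ with $s$ large, then contradicts the choice of the $h_i$. So $(V,Y,\{\psi_I\},\psi_0)$ is a local system.

\begin{lem}\label{lem-dom}
If $k$ is large enough, there is $C$ such that the following hold for all $w\in W$ and all words $I$.
\begin{itemize}
\item[(i)] For $\alpha\in\cE_w$ we have $2\|P_wL_I\alpha\|\geq\|L_I\alpha\|\geq e^{-(w+\epsilon)k|I|}\|\alpha\|$.
\item[(ii)] The operator $\Pi_{I,w}=(P_wL_I|_{\cE_w})^{-1}P_wL_I$ is a projection of $\Omega$ onto $\cE_w$, and
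$$\|\Pi_{I,w}\|\leq C,\qquad\|L_I(\Id-\Pi_{I,w})\|\leq Ce^{-(w+\gamma)k|I|}.$$
\item[(iii)] If $L_i\alpha$ lies in the spectral subspace of $G$ for $\{|z|\leq e^{-w}\}$, then $\|L_i\alpha\|\leq e^{-(w-\epsilon)k}\|\alpha\|$.
\end{itemize}
\end{lem}

\begin{proof}
Write $P=P_w$. All constants in this proof are independent of $k$. Since $\Delta(h_i)\neq0$, there are $c>0$ and $0<\eta<1/2$ such that $\|Ph_i^*\alpha\|\geq c\|\alpha\|$ on the cone
$$\mathcal C=\{\alpha\in\Omega:\ \|\alpha-P\alpha\|\leq\eta\|\alpha\|\}.$$
By the spectral radius formula,
$$\|PL_i\alpha\|\geq c'e^{-(w+\epsilon/2)k}\|\alpha\|\quad(\alpha\in\mathcal C),\qquad\|(\Id-P)L_i\|\leq C'e^{-(w+2\gamma)k}.$$
Hence, for large $k$, we have $L_i\mathcal C\subset\mathcal C$ and $\|L_i\alpha\|\geq e^{-(w+\epsilon)k}\|\alpha\|$ on $\mathcal C$. This gives (i) and shows that $\Pi_{I,w}$ is well defined. Moreover, for large $k$,
$$\|L_i\alpha\|\leq e^{-(w+\gamma)k}\|\alpha\|\qquad\text{whenever }L_i\alpha\notin\mathcal C\setminus\{0\}.$$
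Let $\beta=\alpha-\Pi_{I,w}\alpha$. Then $PL_I\beta=0$, so $L_J\beta\notin\mathcal C\setminus\{0\}$ for every prefix $J$ of $I$. It follows that $\|L_I\beta\|\leq e^{-(w+\gamma)k|I|}\|\beta\|$, and that $\eta\|\beta\|\leq\|\beta-P\beta\|=\|\alpha-P\alpha\|$. This proves (ii).

In (iii), $h_i^*\alpha$ lies in the same spectral subspace, because $G$ is invertible on the complementary one. So $\|L_i\alpha\|\leq C''e^{-(w-\epsilon/2)k}\|\alpha\|$.
\end{proof}

From now on $k$ is fixed.

\subsection{The limiting forms}\label{SS-limit}
For $w\in W$, let $\Gamma_w$ be the space of smooth forms $\alpha$ such that $(L_I\alpha)(0)\in\Lambda_{\geq w}$ for every $I$. Let $\Omega_w$ be its closure in $\Omega$. These spaces decrease with $w$ and are graded by degree. They are preserved by the $L_I$ and by multiplication by smooth functions.

There are smooth forms $\beta_1,\ldots,\beta_{2^d}$, giving a basis of $\Lambda$ at every point of $V$, and numbers $w(p)\in W$, such that for smooth functions $f_p$,
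\begin{equation}\label{e-frame}
\sum_pf_p\beta_p\in\Gamma_w\iff f_p|_Y=0\text{ whenever }w(p)<w.
\end{equation}
To see this, choose a basis of $\Lambda$ adapted to the flag $(\Gamma_w(0))_{w\in W}$. Let $w(p)$ be the largest $w$ such that the $p$-th basis vector lies in $\Gamma_w(0)$, and extend this vector to an element of $\Gamma_{w(p)}$. The resulting forms are independent near $0$. Their images $\beta_p$ under a high power of $L_0$ are independent on all of $V$. By Lemma \ref{lem-bundle}(i), applied to $Y$, the $\beta_p(y)$ with $w(p)\geq w$ form a basis of $\Gamma_w(y)$ for each $y\in Y$. This gives one implication in \eqref{e-frame}. The other holds because $\psi_I(0)\in Y$.

\begin{lem}\label{lem-P}
Put $\cP_w=P_w\Omega_w$. Then $\cP_w\subset\Omega_w$, and evaluation at $0$ maps $\cP_w$ injectively into $\Lambda_w$. The space $\Omega_w$ lies in the spectral subspace of $G$ for $\{|z|\leq e^{-w}\}$. For every $I$,
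$$\|L_I|_{\Omega_w}\|\leq e^{-(w-\epsilon)k|I|}\quad\text{and}\quad\Pi_{I,w}\Omega_w\subset\cP_w.$$
\end{lem}

\begin{proof}
The inclusion $\cP_w\subset\Omega_w$ follows from Lemma \ref{lem-spec}(iii). Since $Y$ is non-degenerate, a smooth function vanishing on $Y$ has zero jet. So by \eqref{e-frame}, the jets of elements of $\Omega_w$ are exactly the jets of the forms $\sum_{w(p)\geq w}f_p\beta_p$. Filter this space of jets by the order of vanishing at $0$. The $j$-th quotient is $\mathrm{Sym}^j((\R^d)^*)\otimes\Gamma_w(0)$. As $\Gamma_w(0)\subset\Lambda_{\geq w}$, the eigenvalues of $L_0=G^k$ on this quotient have modulus at most $\lambda^{jk}e^{-wk}$.

On the other hand, $\cP_w$ embeds equivariantly in this space of jets, and the eigenvalues of $L_0$ on $\cP_w$ have modulus at least $e^{-wk}$. So they have modulus exactly $e^{-wk}$, and no non-zero element of $\cP_w$ vanishes at $0$. This proves the statements on evaluation and on the spectral subspace. The norm bound now follows from Lemma \ref{lem-dom}(iii). Finally, $P_wL_I$ maps $\Omega_w$ into $\cP_w$ and is injective on $\cP_w$. So it maps $\cP_w$ onto itself, which gives the last inclusion.
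\end{proof}

Put $\cP=\bigoplus_w\cP_w$ and $\cP_I=L_I\cP$. These spaces are graded by degree, and their parts of degree zero consist of the constants. Evaluation at $0$ is injective on $\cP$.

If $I$ ends with $0^s$, then $L_I\cP_w\to\cP_w$ as $s\to\infty$, uniformly in $I$. Indeed, these spaces have the same dimension. For $\alpha\in L_I\cP_w$ we have $P_w\alpha\in\cP_w$, while $\|\alpha-P_w\alpha\|=o(\|\alpha\|)$ by Lemma \ref{lem-dom}(i) and the spectral gap of $G$. Call a word \emph{good} if it ends with $0^s$, where $s$ is a large constant. For good $I$, the sum $\cP_I=\bigoplus_wL_I\cP_w$ is direct, with uniformly bounded projections, and evaluation at $0$ is uniformly bounded below on $\cP_I$.

Regard $1$-forms as row vectors. For good $I$, define a $d\times d$ matrix function $H_I$ on $V$ by
\begin{equation}\label{e-H}
\beta(x)=\beta(0)H_I(x)\qquad\text{for all $1$-forms }\beta\in\cP_I,
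\end{equation}
and by $\xi H_I(x)=\xi$ for $\xi$ orthogonal to all these $\beta(0)$. Then $H_I(0)=\Id$. Put
$$\Phi_I(x)=\int_0^1H_I(tx)\,x\,dt.$$
Define $H$ and $\Phi$ in the same way from $\cP$. All these maps are smooth, and $\Phi_I(0)=\Phi(0)=0$ and $D\Phi_I(0)=D\Phi(0)=\Id$. As $s\to\infty$, $H_I\to H$ and $\Phi_I\to\Phi$ in $C^r$, uniformly in good $I$.

\subsection{Construction of the charts}\label{SS-charts}
Choose $R>0$ such that $B(0,2R)\subset V$ and $\|D\Phi-\Id\|\leq1/4$ on $B(0,2R)$. As $Y$ is non-degenerate, $\Phi$ maps no neighbourhood of $0$ in $Y$ into a hyperplane. So there are words $J_1,\ldots,J_d$ with $|\psi_{J_i}(0)|<R/8$ such that the vectors $b_i=R^{-1}\Phi(\psi_{J_i}(0))$ are linearly independent. Let $J_0$ be the empty word and $b_0=0$. Then $|b_i|<1/4$. Fix a ball $B(c,2\rho)\subset\conv\{b_0,\ldots,b_d\}$.

Now fix $s$ large. Then $\|D\Phi_I-\Id\|\leq1/2$ on $B(0,2R)$ for good $I$, so the inverse $\Phi_I^{-1}:B(0,R)\to B(0,2R)$ is defined. Append zeros to the $J_i$ so that they become good words of a common large length $l$. For good $I$ and $u\in B$, put
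$$\chi_I(u)=\psi_I\big(\Phi_I^{-1}(Ru)\big),\qquad\tau_{I,i}(u)=R^{-1}\Phi_I\big(\psi_{J_i}(\Phi_{IJ_i}^{-1}(Ru))\big).$$
Then $\chi_I(0)\in X$, $\chi_{IJ_i}=\chi_I\circ\tau_{I,i}$ and $\tau_{I,0}(0)=0$. If $s$ and $l$ are large enough, $\tau_{I,i}(B)$ lies in $B(b_i,\rho)\cap B(0,1/4)$, which gives (T2). The singular values of $D\tau_{I,i}$ lie in
$$\big[\tfrac13\lambda^{2bkl},\,3\lambda^{kl/2}\big]\subset\big[\lambda^{3bkl},\,\lambda^{kl/3}\big].$$
This is (T1), with $e^{-\nu/2}=\lambda^{kl/3}$ and $\kappa$ as in \eqref{e-const}. Therefore each good word $I$ is the root of a tree of charts
\begin{equation}\label{e-tree}
\varphi_{i_1\ldots i_t}=\chi_{IJ_{i_1}\cdots J_{i_t}},
\end{equation}
whose parameters $(\nu,\kappa,c,\rho)$ depend only on the local system and on $m$.

\subsection{Forms in several variables}
We identify the exterior algebra of $((\R^d)^n)^*$ with $\Lambda^{\otimes n}$. For a form on $V^n$, let $\|\omega\|$ be the largest supremum norm of a partial derivative of a coefficient, of order at most $r$ in each of the $n$ variables. This is the injective tensor norm. Thus a tensor product of operators between subspaces of $\Omega$ has norm at most the product of their norms. For $\bw\in W^n$, let $\Omega_\bw$ be the closure of $\Omega_{w_1}\otimes\cdots\otimes\Omega_{w_n}$. Write
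$$\psi_\bI=\psi_{I_1}\times\cdots\times\psi_{I_n},\qquad L_\bI=\psi_\bI^*,\qquad\Pi_{\bI,\bw}=\bigotimes_j\Pi_{I_j,w_j}.$$

Let $\pi_\bw\omega$ be the component of $\omega(0)$ in $\bigotimes_j\Lambda_{w_j}$, and put
$$\cN(\omega)=\{\bw\in W^n:\ \pi_\bw L_\bI\omega\neq0\text{ for some }\bI\}.$$
Call $\omega$ \emph{stable} if $\cN(L_\bI\omega)=\cN(\omega)$ for all $\bI$. The finite set $\cN(\omega)$ can only decrease under pull-back, so every form has a stable pull-back $L_\bI\omega$. Call $\bI$ \emph{admissible} if all its words are good and $|\bI|_+\leq3K|\bI|_-$. We say that $\bI$ \emph{extends} $\bJ$ if each $J_j$ is a prefix of $I_j$.

In the next two lemmas, constants may depend on $n$ and on the given form, but not on $\bI$.

\begin{lem}\label{lem-tensor}
Let $\omega$ be a stable, nowhere vanishing, smooth $m$-form on $V^n$. There are a tuple $\bI^0$ of good words and constants $C>0$, $0<\theta<1$ such that for every admissible $\bI$ extending $\bI^0$,
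$$\operatorname{dist}\big(L_\bI\omega,\ \cP_{I_1}\otimes\cdots\otimes\cP_{I_n}\big)\leq C\theta^{|\bI|_-}\|L_\bI\omega\|.$$
\end{lem}

\begin{proof}
It suffices to consider large $|\bI|_-$. Let $\cM$ be the set of minimal elements of $\cN(\omega)$ for the coordinatewise order. It is non-empty. Each of its elements has at most $m$ non-zero entries, because $\omega$ has degree $m$.

\emph{Step 1: a decomposition.} Write $\omega=\sum_\bp f_\bp\,\beta_{p_1}\otimes\cdots\otimes\beta_{p_n}$ and $w(\bp)=(w(p_j))_j$. In one variable, \eqref{e-frame} has the following consequence: if $(L_I\alpha)(0)$ has zero component in $\Lambda_{\leq w(p)}$ for every $I$, then the coefficient of $\beta_p$ in $\alpha$ vanishes on $Y$. (When $w(p)=w_*$, use instead the density of the points $\psi_I(0)$ in $Y$.) Apply this to each variable in turn, after contracting with fixed functionals in the other variables. We find that $f_\bp=0$ on $Y^n$ unless $w(\bp)\geq\bw$ for some $\bw\in\cM$. If $w(\bp)\geq\bw$, the corresponding term belongs to $\Omega_\bw$, as we see by approximating $f_\bp$ by polynomials. Thus
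$$\omega=\sum_{\bw\in\cM}\omega_\bw+\omega_\infty,\qquad\omega_\bw\in\Omega_\bw,$$
where $\omega_\infty$ is smooth and vanishes on $Y^n$. It vanishes there to infinite order, since $Y^n$ is non-degenerate. By Taylor's formula and \eqref{e-comp},
\begin{equation}\label{e-inf}
\|L_\bI\omega_\infty\|\leq C_Ae^{-A|\bI|_-}\qquad\text{for every }A>0.
\end{equation}

\emph{Step 2: estimates on $\Omega_\bw$.} For $\bw\in\cM$, put
$$e_\bw(\bI)=\exp\Big(-k\sum_{j:\,w_j>0}(w_j+\epsilon)|I_j|\Big).$$
For $\zeta\in\Omega_\bw$ and every $\bI$ we have
\begin{align}
\|L_\bI\Pi_{\bI,\bw}\zeta\|&\geq e_\bw(\bI)\,\|\Pi_{\bI,\bw}\zeta\|,\label{e-low}\\
\|L_\bI(\zeta-\Pi_{\bI,\bw}\zeta)\|&\leq Ce_\bw(\bI)\,e^{-k(\gamma|\bI|_--2m\epsilon|\bI|_+)}\|\zeta\|.\label{e-up}
\end{align}
The first inequality follows from Lemma \ref{lem-dom}(i), since $L_I$ is the identity on $\cE_0$. For the second, write $\Id-\Pi_{\bI,\bw}$ as a telescoping sum of $n$ tensor products, each having one factor $\Id-\Pi_{I_j,w_j}$. Use Lemma \ref{lem-dom}(ii) for that factor. For the other factors use Lemma \ref{lem-P} if $w_i>0$, and $\sup_I\|L_I\|<\infty$ if $w_i=0$. By \eqref{e-const}, for admissible $\bI$ the exponential in \eqref{e-up} is at most $\theta^{|\bI|_-}$, where $\theta=e^{-k\gamma/2}$.

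\emph{Step 3: a lower bound.} Fix $\bw\in\cM$. We claim that every tuple has an extension $\bI'$ such that, for some $c>0$,
\begin{equation}\label{e-gen}
\|L_\bI\omega_\bw\|\geq c\,e_\bw(\bI)
\end{equation}
for all admissible $\bI$ which extend $\bI'$ and have $|\bI|_-$ large.

By stability, the given tuple has an extension $\bI''$ with $\pi_\bw L_{\bI''}\omega\neq0$. The form $\omega_\infty$ does not contribute to this component. Neither does $\omega_{\bw'}$ for $\bw'\in\cM\setminus\{\bw\}$, because $w_j'>w_j$ for some $j$. Put $P=\bigotimes_jP_{w_j}$. By Lemma \ref{lem-spec}(i), $PL_{\bI''}\omega_\bw\neq0$. On $\cP_w$ the eigenvalues of $L_0$ have modulus $e^{-wk}$, and on $\Omega_w\cap\ker P_w$ its spectral radius is smaller. So if $\bI'$ is obtained by appending $t$ zeros to each word of $\bI''$, then $\zeta=L_{\bI'}\omega_\bw$ satisfies $\|\zeta-P\zeta\|=o(\|P\zeta\|)$ as $t\to\infty$.

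The projections $\Pi_{\bJ,\bw}$ are uniformly bounded and fix $P\zeta$. Hence we can fix $t$ so that $\inf_\bJ\|\Pi_{\bJ,\bw}\zeta\|>0$. Now write $\bI=\bI'\bJ$ and apply \eqref{e-low} and \eqref{e-up} to $\zeta$ and $\bJ$. The lengths of the words in $\bI$ and $\bJ$ differ by constants, so \eqref{e-gen} follows.

\emph{Step 4: conclusion.} Apply Step 3 to the elements of $\cM$ in succession, and then append zeros. We obtain a tuple $\bI^0$ of good words such that \eqref{e-gen} holds for all $\bw\in\cM$ and all long admissible extensions $\bI$ of $\bI^0$. For such $\bI$ put
$$\widetilde\omega=\sum_{\bw\in\cM}L_\bI\Pi_{\bI,\bw}\omega_\bw,\qquad e(\bI)=\max_{\bw\in\cM}e_\bw(\bI).$$
The term indexed by $\bw$ lies in $\bigotimes_jL_{I_j}\cP_{w_j}$. By \eqref{e-gen} and \eqref{e-up}, its norm is at least $c\,e_\bw(\bI)/2$. These subspaces are uniformly independent, so $\|\widetilde\omega\|\geq c'e(\bI)$. Admissibility gives $e(\bI)\geq e^{-C|\bI|_-}$. So \eqref{e-inf} and \eqref{e-up} yield $\|L_\bI\omega-\widetilde\omega\|\leq C\theta^{|\bI|_-}e(\bI)$, and the lemma follows.
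\end{proof}

\subsection{Straightening the level sets}
For a matrix $a$ with $m$ rows, let $\wedge a$ be the exterior product of its rows.

\begin{lem}\label{lem-straight}
Let $\Psi:V^n\to\R^m$ be a smooth submersion such that the form $\wedge D\Psi$ is stable. Let $\bI^0$ and $\theta$ be given by Lemma \ref{lem-tensor}. Let $\bI$ be an admissible extension of $\bI^0$, and suppose that $F=\Psi\circ(\chi_{I_1}\times\cdots\times\chi_{I_n})$ satisfies $\ell_j(DF(0))\leq1/(2m^2)$ for all $j$. Then
$$\|Q(DF(u))-Q(DF(0))\|\leq C\theta^{|\bI|_-}\qquad(u\in B^n).$$
\end{lem}

\begin{proof}
Put $\delta=\theta^{|\bI|_-}$, which we may assume to be small. Choose an invertible $m\times m$ matrix $A$ such that $a=A\,D(\Psi\circ\psi_\bI)(0)$ has orthonormal rows. Put $\omega=\wedge\big(A\,D(\Psi\circ\psi_\bI)\big)$, and write $\omega_x$ for its value at $x$. This form is closed, and $\omega_0=\wedge a$. The matrices $a$ and $DF(0)$ have the same row space, so $\|a_j\|^2\leq1/(2m^2)$.

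By Lemma \ref{lem-tensor} there is an $m$-form $\widetilde\omega\in\bigotimes_j\cP_{I_j}$ with $\|\omega-\widetilde\omega\|\leq C\delta\|\omega\|$. Evaluation at $0$ is uniformly bounded below on this tensor product. Hence $\|\omega\|=O(1)$ and
$$\|\omega-\widetilde\omega\|=O(\delta).$$
Let $\mathbf H(x)$ be the block diagonal matrix with blocks $H_{I_j}(x_j)$. Since the functions in $\cP_I$ are constant, and by \eqref{e-H}, the form $\widetilde\omega$ has two properties.
\begin{itemize}
\item[(a)] $\widetilde\omega_x(v_1,\ldots,v_m)$ does not depend on $x_j$ if all of $v_1,\ldots,v_m$ vanish in block $j$.
\item[(b)] If $x$ vanishes in every block in which one of $v_2,\ldots,v_m$ is non-zero, then for all $v$,
$$\widetilde\omega_x(v,v_2,\ldots,v_m)=\widetilde\omega_0(\mathbf H(x)v,v_2,\ldots,v_m).$$
\end{itemize}

If at most $m^2$ blocks of $a$ are deleted, the remaining ones satisfy $\sum a_ja_j^T\geq\frac12\Id$. By the Cauchy--Binet formula, some $m$ of their columns then have determinant bounded away from zero. Using this $m$ times, we obtain the following. For any set $S$ of at most $m$ blocks, there are vectors $u_1,\ldots,u_m$ of norm $O(1)$, supported on pairwise disjoint sets of blocks outside $S$, such that $au_1,\ldots,au_m$ is the standard basis of $\R^m$.

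\emph{Step 1.} We show that
\begin{equation}\label{e-wedge}
\omega_x=\wedge(a\mathbf H(x))+O(\delta)\qquad(x\in V^n).
\end{equation}
Each coefficient of $\widetilde\omega$ and of $\wedge(a\mathbf H)$ depends only on the blocks which occur in its index, and there are at most $m$ of these. So it is enough to treat points $x$ supported on a set $S$ of at most $m$ blocks. Take $u_1,\ldots,u_m$ as above, and define covectors by
$$\xi_i(v)=\omega_x(u_1,\ldots,u_{i-1},v,u_{i+1},\ldots,u_m).$$
By (b), $\xi_i$ is the $i$-th row of $a\mathbf H(x)$ up to $O(\delta)$. By (a), $\omega_x(u_1,\ldots,u_m)=1+O(\delta)$. Since $\omega_x$ is decomposable, Cramer's rule gives
$$\xi_1\wedge\cdots\wedge\xi_m=\omega_x(u_1,\ldots,u_m)^{m-1}\omega_x.$$
This proves \eqref{e-wedge}.

\emph{Step 2.} We show that each row $\alpha$ of $a_jH_{I_j}$, regarded as a $1$-form on $V$, satisfies $d\alpha=O(\delta)$ in the supremum norm. Consider the first row, the others being alike. Take $u_1,\ldots,u_m$ for $S=\{j\}$. Let $x$, $v$ and $v'$ be supported on block $j$. The identity $(d\omega)_x(v,v',u_2,\ldots,u_m)=0$ reads
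$$\partial_v\omega(v',u_2,\ldots,u_m)-\partial_{v'}\omega(v,u_2,\ldots,u_m)=\sum_{i=2}^m\pm\,\partial_{u_i}\omega(v,v',u_2,\ldots,\widehat{u_i},\ldots,u_m).$$
Replacing $\omega$ by $\widetilde\omega$ causes an error $O(\delta)$. The right-hand side then vanishes by (a), because the supports are disjoint. By (b), the left-hand side becomes $d\alpha(v,v')+O(\delta)$. This proves the assertion.

The homotopy formula in the Poincar\'e lemma now gives
$$a_jD\Phi_{I_j}=a_jH_{I_j}+O(\delta).$$
Substitute this in \eqref{e-wedge} and pull back by the maps $u\mapsto\Phi_{I_j}^{-1}(Ru)$. We get $\wedge(A\,DF(u))=R^m(\wedge a)+O(\delta)$ on $B^n$. The projection onto a subspace is a smooth function of its Pl\"ucker coordinates, so the lemma follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
Let $N$ be given by Proposition \ref{prop-cover} for the parameters found in Section \ref{SS-charts}. These do not depend on $n$ or $\Psi$. Replacing $\Psi$ by some $\Psi\circ\psi_\bI$, we may assume that $\wedge D\Psi$ is stable. Take $\bI^0$ from Lemma \ref{lem-tensor}, and use the trees \eqref{e-tree} with roots $I_1^0,\ldots,I_n^0$. A sufficiently long tuple of words over $\{0,\ldots,d\}$ which satisfies \eqref{e-cond} corresponds to an admissible extension of $\bI^0$. So \eqref{e-flat} holds by Lemma \ref{lem-straight}, after increasing $C$ to cover the short tuples. Proposition \ref{prop-cover} completes the proof.
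\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $\dim M=0$, then \eqref{e-onto} never holds. Otherwise take $p$, $\iota$ and $(V,X,\cH,g)$ from Lemma \ref{lem-local}. Let $N$ be given by Proposition \ref{prop-local} for the $m$-th Cartesian power of this local system.

By discarding redundant indices and adding dummy variables, we may assume that each of the $N$ sets $S$ has exactly $m$ elements. Freeze all the other variables. Condition \eqref{e-onto} is open in $x\in E^n$ by Lemma \ref{lem-M}, so we may assume that $x_j=\phi_{I_j}(p)$ for some words $I_j$. In the $j$-th variable, compose $\Psi$ with $\phi_{I_j}\circ\iota\circ g^s$. This map sends $X$ into $E$ and $0$ to $x_j$, and its derivative at $0$ has image $T_{x_j}E$. For large $s$ we obtain a smooth map $(V^m)^N\to\R^m$ whose $N$ partial derivatives are everywhere surjective, and which sends $(X^m)^N$ into $\Psi(O\cap E^n)$. Now apply Proposition \ref{prop-local}.
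\end{proof}

\section{Proofs of Theorems \ref{thm-smooth}, \ref{thm-analytic} and Corollary \ref{cor-Lie}}\label{S6}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
(i)$\Rightarrow$(ii). The only subgroup of $\R^d$ with non-empty interior is $\R^d$.

(ii)$\Rightarrow$(iii). If $f(E)$ has upper box dimension zero, so do all finite sums and differences of copies of $f(E)$. The group generated by $f(E)$ is then Lebesgue null.

(iii)$\Rightarrow$(iv). Suppose that a non-zero linear functional $f$ vanishes on every $T_xE$. By Lemma \ref{lem-M}, $d(f|_M)$ vanishes on $E$, and hence to infinite order. By Taylor's formula and compactness, $|f(x)-f(y)|\leq C_s|x-y|^s$ for $x,y\in E$ and every $s\geq1$. So the upper box dimension of $f(E)$ is at most $d/s$ for every $s$.

(iv)$\Rightarrow$(i). Choose $x_1,\ldots,x_d\in E$ with $\sum_jT_{x_j}E=\R^d$. Repeat this list $N(E,d)$ times and apply Theorem \ref{thm-main} to the sum map.
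\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-analytic}]
If $E$ lies in finitely many parallel hyperplanes, so does each $\oplus_nE$.

For the converse, let $M'$ be a real analytic submanifold of least dimension containing $E$. We claim that $\dim M'=\dim M$. Suppose that $\dim M'>\dim M$. The proofs of Lemmas \ref{lem-M} and \ref{lem-local} apply to $M'$, with analytic functions in place of smooth ones. They give a ball $V$, an analytic parametrization $\iota:V\to M'$ with $\iota(0)=p$, an analytic contraction $g$ fixing $0$, and a set $X$ with $g(X)\subset X$ and $\iota(X)\subset E$. Every analytic function vanishing on $X$ has zero jet at $0$. We take $V$ so small that the analytic case of Lemma \ref{lem-spec}(ii) applies.

Since $\dim T_pE<\dim M'$, there is a smooth function $f$ vanishing on $E$ with $d(f\circ\iota)(0)\neq0$. By Lemma \ref{lem-test}, some non-zero function in $\cE_{w_*}$ vanishes on $X$. It is analytic, so its jet is zero. This contradicts Lemma \ref{lem-spec}(i), and proves the claim.

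We may therefore take $M$ to be analytic. If $E$ is not arithmetically thick, then by Theorem \ref{thm-smooth} some non-zero linear functional $f$ vanishes on all the $T_xE$. As above, $d(f|_M)$ vanishes to infinite order on $E$. So $f|_M$ is constant near each point of $E$, and $f(E)$ is finite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Lie}]
We may assume that the group has dimension $m\geq1$. Suppose that the image of $F_k(x_1,\ldots,x_k)=F(x_1)\cdots F(x_k)$ on $O^k$ has non-empty interior. By Sard's theorem, $F_k$ is a submersion somewhere. Trivialize the tangent bundle of the group by left translations. The sum of the squares of the $m\times m$ minors of $DF_k$ is then a non-zero analytic function on the connected set $O^k$. It cannot vanish on the non-degenerate set $E^k$, so $F_k$ is a submersion at some $x\in E^k$. Apply Theorem \ref{thm-main} to $F_{kN}$ at $(x,\ldots,x)$, in a chart of the group. The other implication is trivial.
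\end{proof}

\section{Examples}\label{S7}

\begin{ex}\label{ex-conformal}
On the rectangle $U=\{z\in\mathbb C:|\mathrm{Re}\,z|<1,\ -1/4<\mathrm{Im}\,z<5/4\}$, let
$$\phi_1(z)=\frac{e^{\pi z}}{100},\qquad\phi_2(z)=i+\frac{e^{\pi z}}{100}.$$
These are injective conformal contractions of $U$ into itself, and they preserve $U\cap(\R\cup(\R+i))$. The attractor lies in these two lines and has at least two points on each. It is therefore contained in no line, and yet it is not arithmetically thick. So when $d=2$, the hyperplane in \cite[Theorem 1.4]{FW} has to be replaced by a finite union of parallel lines, as in Theorem \ref{thm-analytic}.
\end{ex}

\begin{ex}\label{ex-graph}
Let $s_i(x)=(x+i)/4$ for $i=0,1$, with attractor $C=\{\sum_{k\geq1}\omega_k4^{-k}:\omega_k\in\{0,1\}\}$. Let $\beta$ be a smooth $1$-periodic function equal to $0$ near $[0,1/12]$ and to $1$ near $[1/4,1/3]$. Given $c_k\geq0$, put
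$$h(x)=\epsilon\sum_{k\geq1}c_k\,\beta(4^{k-1}x).$$
If $r\geq1$ and $\sum_k4^{rk}c_k<\infty$, then $h$ is $C^r$, $h'=0$ on $C$, and $h(\sum\omega_k4^{-k})=\epsilon\sum\omega_kc_k$. For small $\epsilon>0$, the maps
$$\phi_i(x,y)=\Big(s_i(x),\ h(s_i(x))+\frac{y-h(x)}4\Big)\qquad(i=0,1)$$
are contracting $C^r$ diffeomorphisms of $\R^2$. Their attractor $E$ is the graph of $h$ over $C$. Every non-zero linear functional which is not a multiple of $y$ is bi-Lipschitz on a piece of $E$, so the image of $E$ under it has positive Hausdorff dimension.

(a) Let $c_k=2^{-k^2}$. The IFS is smooth, and $h(C)$ is infinite and has box dimension zero. So $E$ lies in no finite union of parallel lines, but is not arithmetically thick. Thus Theorem \ref{thm-analytic} fails for smooth systems.

(b) Let $q=4^{r+1}$. Put $c_k=0$ if $j^3<k\leq j^3+j$ for some $j\geq1$, and $c_k=q^{-k}$ otherwise. The omitted indices have density zero, so $h(C)$ has positive Hausdorff dimension. For each $j$, the bounded set $\oplus_nh(C)$ lies within $O(nq^{-j^3-j})$ of $\epsilon q^{-j^3}\mathbb Z$. Hence it is Lebesgue null. So all projections of $E$ to lines have positive Hausdorff dimension, but $E$ is not arithmetically thick. Thus Theorem \ref{thm-smooth} fails for $C^r$ systems.

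(c) Let $c_k=q^{-k}$ for all $k$, with the same $q$. Then $E$ is also the attractor of the affine maps $(x,y)\mapsto(s_i(x),(y+\epsilon i)/q)$, and it satisfies condition (iii) of Theorem \ref{thm-smooth}. If $E$ lay in a smooth curve, all the spaces $T_xE$ would be horizontal, contrary to (iv). So they are all equal to $\R^2$. But the $C^r$ function $\Psi=\sum_{j=1}^n(y_j-h(x_j))$, which is a submersion in each variable, vanishes on $E^n$. Thus Theorem \ref{thm-main} fails for $C^r$ maps, even when $E$ is self-affine.
\end{ex}

\section{Final remarks and questions}\label{S8}

Theorem \ref{thm-main} is local. So if the attractor $E$ of a smooth IFS lies in no smooth hypersurface, then $\oplus_nE$ is the closure of its interior for every $n\geq N(E,d)$. The same holds for $F_1(E)+\cdots+F_n(E)$, with arbitrary smooth diffeomorphisms $F_j$ of $\R^d$ and the same bound on $n$.

The number of summands cannot be bounded in terms of the dimension of $E$. The attractor of $\{(x+i)/q^2:0\leq i<q\}$ has dimension $1/2$, but its $n$-fold sum is Lebesgue null for $n\leq q$. Our proof uses compactness and gives no explicit value of $N$.

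\medskip
\noindent{\bf Question 1.} Can $N(E,m)$ be bounded explicitly in terms of the contraction rates, finitely many derivatives of the maps, and a quantitative form of non-degeneracy?

\medskip
\noindent{\bf Question 2.} Does Theorem \ref{thm-smooth} hold for hyperbolic basic sets of smooth diffeomorphisms? The unstable slices of such a set need not be smoothly equivalent to each other, so the reduction in Section \ref{S2} does not apply to them.

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, Semigroups containing proximal linear maps. \emph{Israel J. Math.} 91 (1995), 1--30.

\bibitem{As} S. Astels, Cantor sets and numbers with restricted partial quotients. \emph{Trans. Amer. Math. Soc.} 352 (2000), 133--170.

\bibitem{BKS} S. Baker, O. Khalil and T. Sahlsten, Fourier decay from $L^2$-flattening. arXiv:2407.16699.

\bibitem{BY} A. Banaji and H. Yu, Fourier transform of nonlinear images of self-similar measures: qualitative aspects. arXiv:2606.09743.

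\bibitem{BJJ} T. Banakh, E. Jab\l o\'nska and W. Jab\l o\'nski, The continuity of additive and convex functions which are upper bounded on non-flat continua in $\R^n$. \emph{Topol. Methods Nonlinear Anal.} 54 (2019), 247--256.

\bibitem{CHM} C. Cabrelli, K. Hare and U. Molter, Sums of Cantor sets yielding an interval. \emph{J. Aust. Math. Soc.} 73 (2002), 405--418.

\bibitem{FW} D.-J. Feng and Y.-F. Wu, On arithmetic sums of fractal sets in $\R^d$. arXiv:2006.12058 (2020). Theorem numbers refer to this version.

\bibitem{Fo} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.} 65 (2002), 612--625.

\bibitem{GK} M. Guysinsky and A. Katok, Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations. \emph{Math. Res. Lett.} 5 (1998), 149--163.

\bibitem{Ji} K. Jiang, A nonlinear version of the Newhouse thickness theorem. arXiv:2008.08229.

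\bibitem{Ko} S. D. Kominers, An improved bound for sumsets of thick compact sets via the Shapley--Folkman theorem. arXiv:2604.04889.

\bibitem{LS} J. Li and T. Sahlsten, Fourier transform of self-affine measures. \emph{Adv. Math.} 374 (2020), 107349.

\bibitem{MT} A. McDonald and K. Taylor, Finite point configurations in products of thick Cantor sets and a robust nonlinear Newhouse gap lemma. arXiv:2111.09393.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, Stable intersections of regular Cantor sets with large Hausdorff dimensions. \emph{Ann. of Math.} 154 (2001), 45--96.

\bibitem{Ne} S. Newhouse, The abundance of wild hyperbolic sets and nonsmooth stable sets for diffeomorphisms. \emph{Inst. Hautes \'Etudes Sci. Publ. Math.} 50 (1979), 101--151.

\bibitem{NP} K. Nikodem and Z. P\'ales, Minkowski sums of Cantor-type sets. \emph{Colloq. Math.} 119 (2010), 95--108.

\bibitem{dS} N. de Saxc\'e, Borelian subgroups of simple Lie groups. arXiv:1408.1579.

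\bibitem{St} R. M. Starr, Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37 (1969), 25--38.

\end{thebibliography}

\end{document}
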